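\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\CMon}{\mathbf{CMon}}
\newcommand{\SMG}{\mathbf{SMGpd}}
\newcommand{\Sp}{\mathbf{Sp}_{\ge 0}}
\newcommand{\Op}{\mathbf{Op}}
\newcommand{\Psh}{\mathrm{Psh}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Env}{\mathrm{Env}}
\newcommand{\Enr}{\mathrm{Enr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{Delooping by Enrichment: Symmetric Monoidal Groupoids Model All Connective Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thomason proved that every connective spectrum is the $K$--theory of a symmetric monoidal category. His categories have many noninvertible arrows, whereas the classical input to $K$--theory is a groupoid. The purpose of this paper is to decide whether those arrows are needed. The method is to read enrichment as delooping: a multicategory enriched over a commutative monoid $M$ is an operad map into the delooping of $M$. The universal base of enrichment is then built from cubes, and after a subdivision it is nonpositively curved. The main result is that every connective spectrum, and every diagram of connective spectra, is realized by symmetric monoidal groupoids. I deduce that inverting the $K$--equivalences between symmetric monoidal groupoids gives the $\infty$--category of connective spectra.
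\end{abstract}

\section{Introduction}

One of the oldest links between category theory and homotopy theory is that a symmetric monoidal category determines a connective spectrum, its $K$--theory \cite{Segal}. The founding examples, finite sets and projective modules with their isomorphisms, are groupoids. Thomason \cite{Thomason} showed that if arbitrary categories are allowed then every connective spectrum occurs. His theorem has since been refined by Mandell \cite{Mandell}, carried over to multicategories \cite{JY}, and extended in \cite{FSV} to the $k$--fold monoidal categories of \cite{BFSV}. There is also an analogue for stable $\infty$--categories \cite{RSW}. None of these constructions produces a symmetric monoidal groupoid, and so they leave the following question. Is every connective spectrum the $K$--theory of such a groupoid?

For a single delooping the analogous question was answered by McDuff \cite{McDuff}: every connected space is the classifying space of a discrete monoid. (See \cite{BenBassat} for a recent finite version.) For spectra, several families are known to occur. Picard groupoids give the stable 1--types. The theorems of Barratt--Priddy--Quillen and Kan--Thurston \cite{KT} give $\Sigma^\infty_+$ of any space. Groups of Thompson's type give Moore spectra \cite{SW} and the spectra of ample groupoids \cite{Li}. I know of no earlier general answer. The difficulty is that attaching $E_\infty$--cells to a groupoid usually creates higher homotopy groups.

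The present paper answers the question affirmatively. The guiding idea is Forcey's \cite{Forcey}: enriching over $M$ is a delooping of $M$, and the products not spent on composition survive in the delooping. When $M$ is symmetric the delooping is again symmetric, so it can receive maps from operads. I first approximate the delooping by a discrete operad $O$, where noninvertible arrows do no harm. I then return to the level of $M$ by forming the universal base for enrichments of shape $O$. In this step an $(m+1)$--fold composite becomes an $m$--cube, and Gromov's link condition shows that the result is a groupoid.

Several ingredients are borrowed. The passage from composites to cubes is that of Adams' cobar construction \cite{Adams}, and treating operations as objects is the slice construction of Baez and Dolan \cite{BD}. The cube complexes generalize Farley's \cite{Farley}, and their fundamental groups are akin to Thumann's operad groups \cite{Thumann}. Leary \cite{Leary} used nonpositively curved cube complexes to sharpen the Kan--Thurston theorem. Dendroidal sets were shown to model connective spectra in \cite{BN}. The subdivision is a variant, using only injective maps, of Pratali's operad of elements and its root functor \cite{Pratali}.

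Section 2 reviews what is needed about operads and trees. Section 3 builds commutative monoids from labelled forests, and Section 4 identifies them as universal bases of enrichment. Section 5 gives a condition under which they are groupoids, and Section 6 shows that subdivision achieves it. The realization theorem is proved in Section 7 and the equivalence of homotopy theories in Section 8.

\section{Review of Operads, Trees and Group Completion}

Limits and colimits are taken in the $\infty$--categorical sense \cite{HTT,HA}, and $\Psh$ denotes presheaves of spaces.

\begin{definition}
A {\it commutative monoid} is an $E_\infty$--monoid in spaces, that is, a symmetric monoidal $\infty$--groupoid. These form an $\infty$--category $\CMon$. Its full subcategory of 1--truncated objects is the $(2,1)$--category $\SMG$ of symmetric monoidal groupoids, strong symmetric monoidal functors and monoidal natural isomorphisms. {\it $K$--theory} is group completion $K:\CMon\to\Sp$, the left adjoint of the fully faithful functor $\Omega^\infty$. A {\it $K$--equivalence} is a map inverted by $K$.
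\end{definition}

The free commutative monoid $\Fr(V)$ on a set $V$ is the groupoid of finite sets over $V$. Its $K$--theory is $\Sph[V]=\Sigma^\infty_+V$.

An {\it operad} will be a coloured symmetric operad in sets, and $\Op$ is the $\infty$--category of $\infty$--operads. The forgetful functor $\CMon\to\Op$ has the left adjoint $O\mapsto|\Env\,O|$, the classifying space of the symmetric monoidal envelope \cite[\S2.2.4]{HA}. For an operad, $\Env\,O$ is the usual category of finite families of colours. We put $K(O)=K|\Env\,O|$. This functor preserves colimits.

\begin{definition}
A {\it tree} is an object of the dendroidal category $\Omega$ of \cite{MW}. We identify a tree $T$ with the operad freely generated by its vertices. The colours are the edges. An operation $(e_1,\dots,e_k)\to e$ is a subtree with these leaves and this root, and is unique if it exists. An edge $e$ is {\it above} $e'$ if $e'$ lies on the path from $e$ to the root $r(T)$, equality allowed. Two edges are {\it independent} if neither is above the other. A {\it face} of $T$ is a suboperad which is the image of a monomorphism $S\to T$ in $\Omega$.
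\end{definition}

The inputs of an operation are pairwise independent. Monomorphisms preserve and reflect both relations on edges. Every map in $\Omega$ factors, uniquely up to isomorphism, as a degeneracy followed by a monomorphism. A degeneracy $S\to U$ exhibits $S$ as the result of replacing each edge of $U$ by a nonempty chain of edges separated by unary vertices.

A {\it dendrex} of an operad $O$ is a map $T\to O$. The dendrices form a presheaf of sets $NO$ on $\Omega$. Let $L:\Psh(\Omega)\to\Op$ extend $\Omega\to\Op$ by colimits. We use two facts from \cite{CM1,CM2,HM}.
\begin{enumerate}
\item[(D1)] $L(NO)\simeq O$ for every operad $O$. A tree is the colimit in $\Op$ of its corollas glued along its inner edges.
\item[(D2)] Presheaves of sets on $\Omega$ carry a combinatorial model structure presenting $\Op$, in which a cofibrant object $Z$ presents $LZ$. The generating cofibrations are the boundary inclusions $\partial\Omega[T]\subset\Omega[T]$. The cofibrant objects are the {\it normal} ones, for which $\mathrm{Aut}(T)$ acts freely on $Z(T)$ for all $T$. If $Z$ is also fibrant, every operation of $LZ$ is equivalent to one given by a corolla in $Z$.
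\end{enumerate}

Finally we need Gromov's criterion. A simplicial complex is {\it flag} if every finite set of pairwise adjacent vertices spans a simplex. A simply connected cube complex whose vertex links are flag simplicial complexes is CAT(0), and so contractible. See \cite[II.5]{BH}, and \cite[Appendix B]{Leary} for complexes of unbounded dimension.

\section{Commutative Monoids of Labelled Forests}

\begin{definition}
A {\it bare tree} is a finite nonempty rooted tree in the sense of graph theory. We call its edges {\it bonds} and direct them from child to parent. A morphism $R'\to R$ assigns to the vertices of $R'$ pairwise disjoint nonempty connected sets of vertices of $R$. For each bond of $R'$ there must be a bond of $R$, in the same direction, between the corresponding sets. Morphisms compose by taking unions, and form a category $\Lambda$.

A {\it forest} is a finite, possibly empty, disjoint union of bare trees. Morphisms $F'\to F$ are defined in the same way, but now the assigned sets must partition the vertices of $F$. Forests form a category $\cF$, symmetric monoidal under disjoint union.
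\end{definition}

Up to unique isomorphism, a morphism into $F$ is specified by declaring each bond of $F$ to be contracted, deleted or kept. Thus $\cF/F$ is equivalent to the poset of faces of a cube with one coordinate for each bond.

\begin{definition}
For $Y\in\Psh(\Lambda)$ and a forest $F$ with components $R_1,\dots,R_k$, put $\widehat Y(F)=\prod_iY(R_i)$. This is a symmetric monoidal functor from $\cF^{op}$ to spaces, so its colimit is a commutative monoid $G(Y)$.
\end{definition}

If $Y$ takes values in sets we call it a {\it $\Lambda$--set}. Then $G(Y)$ is the classifying space of the category $\cF/\widehat Y$ of {\it labelled forests}. The elements of $Y$ over the one--vertex tree are its {\it generators}. We write $V(R)$ for the set of vertices of a tree of either kind.

\begin{lemma}\label{colim}
The functor $G:\Psh(\Lambda)\to\CMon$ preserves colimits. On representables $G(\Lambda[R])\simeq\Fr(V(R))$, and a morphism $R'\to R$ sends each vertex to the sum of the vertices assigned to it.
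\end{lemma}

\begin{proof}
Finite products commute with sifted colimits, and sifted colimits in $\CMon$ are computed in spaces. So $G$ preserves sifted colimits. We have $G(\emptyset)=*$. For $\Lambda$--sets $Y$ and $Y'$, a forest labelled by $Y\sqcup Y'$ splits functorially into a part labelled by $Y$ and a part labelled by $Y'$. Hence $G(Y\sqcup Y')\simeq G(Y)\times G(Y')$, which is the coproduct in $\CMon$. The first claim follows from \cite[5.5.8.15]{HTT}.

Now let $F$ be labelled by $\Lambda[R]$. Form $\widetilde F$ by replacing each component with the subtree of $R$ that it occupies. Form $F_0$ by deleting all bonds of $\widetilde F$. There are natural morphisms $F\to\widetilde F\leftarrow F_0$. The functor $F\mapsto F_0$ retracts onto the groupoid of bondless forests labelled by single vertices of $R$, which is $\Fr(V(R))$. So the inclusion of this groupoid is a homotopy equivalence. The retraction also gives the stated effect of morphisms.
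\end{proof}

An element of $Y$ over the two--vertex tree determines three generators: the labels $p,q$ of its vertices and its contraction $s$. By Lemma~\ref{colim}, adjoining such an element along given $p,q,s$ changes $G(Y)$ by a pushout along the map $\Fr\{p,q,s\}\to\Fr\{p,q\}$ with $s\mapsto p+q$. That is, it freely adjoins a path from $p+q$ to $s$. If $s$ is adjoined at the same time as a new generator, then $G(Y)$ is unchanged.

\begin{definition}
An inclusion $Y\subset Y'$ of $\Lambda$--sets is an {\it elementary extension} if all new elements lie over bare trees with at most two vertices.
\end{definition}

\begin{lemma}\label{relation}
Let $x=x_1+\dots+x_a$ and $y=y_1+\dots+y_b$ be sums of generators of $Y$, with $a,b\ge2$. There is an elementary extension $Y\subset Y'$ such that $G(Y')$ is obtained from $G(Y)$ by freely adjoining a path from $x$ to $y$. It is a pushout of an inclusion depending only on $a$ and $b$.
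\end{lemma}

\begin{proof}
Put $s_1=x_1$ and adjoin new generators $s_i$ with paths $s_{i-1}+x_i\simeq s_i$ for $2\le i\le a$. Put $t_1=y_1$ and likewise adjoin $t_i$ for $2\le i<b$. These steps do not change $G(Y)$. Finally adjoin a path from $t_{b-1}+y_b$ to $s_a$.
\end{proof}

In this situation $KG(Y')$ is the cofibre of $x-y:\Sph\to KG(Y)$.

\section{Multicategories Enriched over a Commutative Monoid}

The delooping $BM$ of a commutative monoid $M$ is the $\infty$--category with one object and endomorphism monoid $M$. It inherits a symmetric monoidal structure, naturally in $M$ \cite[\S6.3]{GH}. As an $\infty$--operad it has the space of operations $M$ in each arity, and composition is addition. For a connective spectrum $X$ we have $B\Omega^\infty X\simeq\Omega^\infty\Sigma X$.

An operad map from $BM$ to a symmetric monoidal $\infty$--groupoid is automatically strong monoidal. Hence $|\Env\,BM|\simeq|BM|$, which is the bar construction of $M$. Therefore the map $BM\to B\Omega^\infty K(M)$ induces
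\begin{equation}\label{bar}
K(BM)\simeq\Sigma K(M).
\end{equation}

\begin{definition}
Let $O$ be an operad with set of colours $C$. The space $\Enr(O,M)$ of {\it $M$--enriched multicategories of shape $O$} is the fibre of
$$\Map_{\Op}(O,BM)\longrightarrow\Map(C,BM^{\simeq})$$
over the constant map.
\end{definition}

Such an enrichment assigns to each operation $p$ a hom--object $A(p)\in M$, with coherent composition maps $A(p)+A(q)\to A(p\circ_iq)$. We now construct the universal one.

\begin{definition}
An operad $O$ is {\it measured} if it has an algebra $w$ in the category of finite sets and injections, under disjoint union, with two properties. Each $w(c)$ is nonempty. For each nonidentity operation $p:(c_1,\dots,c_k)\to c$, the complement $W(p)$ of the image of $\coprod_iw(c_i)\to w(c)$ is nonempty.
\end{definition}

In a measured operad the symmetric groups act freely on operations, since the inputs have disjoint nonempty images. There are canonical, coherent bijections $W(p\circ_iq)\cong W(p)\sqcup W(q)$, so composites of nonidentity operations are not identities. Also each input $c_i$ of a nonidentity operation with output $c$ has $|w(c_i)|<|w(c)|$.

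\begin{definition}
For a measured operad $O$ the $\Lambda$--set $Y_O$ is as follows. Its generators are the nonidentity operations, up to reordering of inputs. An element of $Y_O(R)$ assigns a generator to each vertex. To each bond it assigns an input of the parent whose colour is the output of the child, using no input twice. Morphisms of $\Lambda$ act by restriction and composition.
\end{definition}

\begin{proposition}\label{deloop}
For a measured operad $O$ with colours $C$ there is an equivalence
$$\Map_{\CMon}(G(Y_O),M)\simeq\Enr(O,M),$$
and there is a cofibre sequence of spectra
$$\Sigma^{-1}K(O)\stackrel{\delta}{\longrightarrow}KG(Y_O)\longrightarrow\Sph[C].$$
The equivalence is natural in $M$, and both are natural for maps of operads that preserve nonidentity operations. If $\phi:G(Y_O)\to M$ has underlying operad map $\alpha:O\to BM$, then $K(\phi)\circ\delta\simeq\Sigma^{-1}K(\alpha)$ under (\ref{bar}).
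\end{proposition}

\begin{proof}
By (D1), $\Enr(T,M)\simeq M^{V(T)}$ for a tree $T$, naturally in $M$. So the functors $\Enr(T,-)$ are corepresented by a functor $\Phi:\Omega\to\CMon$ with $\Phi(T)\simeq\Fr(V(T))$. Since composition in $BM$ is addition, a monomorphism of trees sends a vertex to the sum of the vertices in its image.

A tree with at least one vertex has an underlying bare tree $uT$, whose bonds are its inner edges. This is functorial for monomorphisms. We claim that $\Phi(T)\simeq G(\Lambda[uT])$, coherently in monomorphisms. Both functors take values in the subcategory of $\CMon$ consisting of the $\Fr(V)$ and the maps sending the generators to the sums of pairwise disjoint sets of generators. A sum of distinct generators has no nontrivial automorphisms in $\Fr(V)$. So this subcategory is an ordinary category, on which $\pi_0$ is faithful. The two functors agree on $\pi_0$ by Lemma~\ref{colim}, and the claim follows.

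By (D1), $O$ is the colimit of its dendrices, and $C$ is the colimit of their sets of edges. Thus $\Enr(O,-)$ is corepresented by the colimit of $\Phi(T)$ over all dendrices $T\to O$. Call a dendrex {\it nondegenerate} if no vertex goes to an identity. Faces of nondegenerate dendrices are nondegenerate. So the nondegenerate dendrices form a reflective, hence cofinal, full subcategory, in which all maps are monomorphisms.

Dendrices without vertices may be dropped, since they form a sieve on which $\Phi$ is the initial object. What remains is equivalent, through $u$, to the category of elements of $Y_O$. Here we use that a dendrex has no automorphisms, by freeness of the symmetric group actions. By Lemma~\ref{colim} the colimit is $G(Y_O)$. Each step is natural as stated.

Let $Q$ be the cofibre of $\Sph[C]\to K(O)$. The colours generate $\pi_0K(O)$, so $\Sigma^{-1}Q$ is connective. For $M=\Omega^\infty X$ the equivalence reads $\Map(KG(Y_O),X)\simeq\Map(Q,\Sigma X)$. Hence $KG(Y_O)\simeq\Sigma^{-1}Q$, which gives the cofibre sequence. The last assertion is naturality along $M\to\Omega^\infty K(M)$.
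\end{proof}

\section{Flag Operads}

\begin{definition}
Let $p$ be a nonidentity operation of a measured operad $O$. A {\it decomposition} of $p$ is an isomorphism class of bare trees labelled by $Y_O$ with total composite $p$. A {\it cut} of $p$ is a decomposition with one bond. Each bond of a decomposition determines a cut, by contraction of the other bonds. Two cuts are {\it compatible} if they occur in a common decomposition. We call $O$ {\it flag} if the following hold for every $p$.
\begin{enumerate}
\item The cuts of a decomposition are distinct, and the set of them determines the decomposition.
\item Every finite set of pairwise compatible cuts is the set of cuts of a decomposition.
\end{enumerate}
\end{definition}

\begin{proposition}\label{aspherical}
Let $O$ be a flag operad and $Y_O\subset Y$ an elementary extension. Then $G(Y)$ is 1--truncated. Each of its fundamental groups acts on a CAT(0) cube complex with finite cube stabilizers.
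\end{proposition}

\begin{proof}
We regard a labelled forest with $m$ bonds as an $m$--cube.

{\it Links.} A 0--cube is a finite family $x=(x_a)$ of generators. A {\it corner} at $x$ is an isomorphism class of morphisms $x\to F$ of labelled forests. A {\it move} is a corner for which $F$ has one bond. A move either splits one member of $x$ or joins two distinct members, according as its bond is contracted or deleted in $x$. Each bond of a corner determines a move: keep that bond and treat the others as in $x$. We claim that the moves of a corner are distinct and determine it, and that the sets of moves so obtained form a flag complex.

Suppose first that $Y=Y_O$. A split of $x_a$ is a cut of $x_a$. A join is a triple $(a,b,i)$, where $i$ is an input of $x_b$ whose colour is the output of $x_a$. A corner consists of a decomposition of each $x_a$ together with a set of joins. The joins must use no output twice, use no input twice, and form no cycle. The last condition follows from the first: a cycle would be directed, and the size of $w$ at the output increases strictly along each join. So the constraints on joins are conditions on pairs. The splits of each $x_a$ form a flag complex by hypothesis. There are no other constraints, and the claim holds.

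For general $Y$, a component of $F$ whose label is not in $Y_O$ has at most one bond. A corner therefore consists of new moves involving pairwise disjoint sets of members of $x$, and a corner of the previous kind on the remaining members. These are again conditions on pairs, so the claim holds in general.

{\it Automorphisms.} We show next that the automorphism group of each labelled forest injects into the fundamental group of $G(Y)$. Let $\mathcal E$ be the groupoid of countable sets under disjoint union. Send a forest labelled by $Y_O$ to $\mathbb N\times\coprod W(p)$, where $p$ runs over the labels of its vertices. The bijections $W(p\circ_iq)\cong W(p)\sqcup W(q)$ make this a symmetric monoidal functor. It gives a map $G(Y_O)\to\mathcal E$ sending each generator to an infinite set.

This map extends to $G(Y)$. Send each new generator to $\mathbb N$. Each new two--vertex element then asks only for a bijection between two countably infinite sets.

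An automorphism of a labelled forest $F$ induces an automorphism of the 0--cube obtained by deleting all bonds, and the two loops are freely homotopic. If the automorphism is nontrivial it moves a vertex. Its image in $\mathcal E$ then permutes nonempty summands nontrivially, so the loop is essential.

{\it The universal cover.} Let $\mathcal U$ be the universal covering category of a component of $\cF/\widehat Y$. By the previous step its objects have no nontrivial automorphisms. It has the same slices and coslices as $\cF/\widehat Y$. So each slice is equivalent to the face poset of a cube, and each morphism induces the inclusion of a face. The nerve of a skeleton of $\mathcal U$ is therefore the barycentric subdivision of a simply connected cube complex. Its vertex links are the flag complexes of the first step. By Gromov's criterion it is CAT(0) and contractible. The stabilizer of a cube in the deck group is the automorphism group of a labelled forest, which is finite.
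\end{proof}

\section{Subdivided Operads}

Every homotopy type is that of a poset. In this section flag operads play the corresponding role for $K$--theory.

\begin{definition}
The operad $\cD$ has trees as colours. An operation $(S_1,\dots,S_k)\to T$ is a list of monomorphisms $f_i:S_i\to T$ such that $T$ has an operation $(f_1r(S_1),\dots,f_kr(S_k))\to r(T)$. We then say that the faces $f_i(S_i)$ {\it cover} $T$. Composition is composition of monomorphisms.

For a presheaf of sets $Z$ on $\Omega$, the operad $\cD/Z$ has as colours the pairs $(T,z)$ with $z\in Z(T)$. Its operations $((S_i,z_i))_i\to(T,z)$ are those of $\cD$ with $z_i=f_i^*z$.
\end{definition}

Let $d:R\to\cD$ be a dendrex and put $T_d=d(r(R))$. For each edge $e$ of $R$, composition along the path to the root gives a monomorphism $d(e)\to T_d$. This makes $d\mapsto T_d$ a functor on dendrices. Sending $e$ to the image of the root of $d(e)$ defines a natural map $R\to T_d$ in $\Omega$. For $Z\in\Psh(\Omega)$ we may therefore put
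$$(\sd\,Z)(R)=\coprod_{d:R\to\cD}Z(T_d),$$
and restriction along $R\to T_d$ gives a natural map $\rho:\sd\,Z\to Z$. If $Z$ is a presheaf of sets then $\sd\,Z=N(\cD/Z)$.

\begin{proposition}\label{subdivide}
For every presheaf of sets $Z$ on $\Omega$, the map $\rho$ induces an equivalence $K(\cD/Z)\simeq K(LZ)$.
\end{proposition}

\begin{proof}
The functors $\sd$, $L$ and $K$ preserve colimits, so we may assume $Z=\Omega[T]$. Let $\cD_T$ be the operad whose colours are the faces of $T$, with one operation for each cover. Then $\rho$ is the nerve of the composite
$$\cD/\Omega[T]\stackrel{\mathrm{im}}{\longrightarrow}\cD_T\stackrel{r}{\longrightarrow}T,$$
where $\mathrm{im}$ takes a map $S\to T$ to its image. We show that both maps induce homotopy equivalences of envelopes.

The map $r$ has a section $\iota$, sending an edge $e$ to the maximal subtree with root $e$. Every face $U$ by itself covers $\iota r(U)$. These covers form a natural transformation from the identity of $\Env\,\cD_T$ to $\Env(\iota r)$. Naturality holds because operations of $\cD_T$ are determined by their inputs and output. So $\Env(r)$ is a homotopy equivalence.

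Next, $\Env(\mathrm{im})$ is a Grothendieck fibration. Let $f:S\to U$ be a degeneracy onto a face of $T$, and let $U_1,\dots,U_k$ cover $U$. The suboperad $S_i=f^{-1}(U_i)$ is the face of $S$ obtained by replacing each edge $e$ of $U_i$ with the chain $f^{-1}(e)$. In a tree subdivided in this way, a list of edges admits an operation to the root exactly when its image does. Hence the $S_i$ cover $S$. A monomorphism into $S$ whose image under $f$ lies in $U_i$ factors uniquely through $S_i$. By the same observation, a family of these covers $S_i$ exactly when the images cover $U_i$. Thus $(S_i)_i\to S$ is a cartesian lift, and lifts for families are formed one member at a time.

The fibre over a family of faces is equivalent to a product, over all their edges, of copies of the category of nonempty finite ordinals and injections. That category is weakly contractible. By Quillen's Theorem A, $\Env(\mathrm{im})$ is a homotopy equivalence.
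\end{proof}

If $Z$ is normal, isomorphic colours of $\cD/Z$ are uniquely isomorphic. Identifying them gives an operad $O_Z$ and an equivalence $\cD/Z\to O_Z$, natural in $Z$. The set of colours is
\begin{equation}\label{colours}
C_Z=\coprod_{[T]}Z(T)/\mathrm{Aut}(T).
\end{equation}
An operation with output $(T,z)$ is just a list of faces covering $T$. In particular a map of normal presheaves preserves nonidentity operations.

\begin{proposition}\label{flag}
If $Z$ is normal then $O_Z$ is flag.
\end{proposition}

\begin{proof}
Let $w(T,z)$ be the set of operations of $T$ up to reordering, identities included. The faces in a cover have independent roots, hence disjoint sets of edges and of operations. If they contain all operations of $T$, one of them contains $r(T)$. It is then the only face in the cover and equals $T$. So $O_Z$ is measured.

Let $p$ be the nonidentity operation given by a cover $S_1,\dots,S_k$ of $T$. For a face $U$ let $I(U)$ be the set of $i$ with $r(S_i)$ above $r(U)$. A cut of $p$ is the same as a face $U$, different from $T$ and the $S_i$, such that
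\begin{itemize}
\item the $S_i$ with $i\in I(U)$ cover $U$, and
\item $U$ and the remaining $S_i$ cover $T$.
\end{itemize}
In a decomposition, two bonds on a common path to the root give strictly nested faces. Any other two bonds give faces with independent roots. So the cuts are distinct, and the decomposition is recovered by ordering them, together with $T$ and the $S_i$, by inclusion. It also follows that compatible cuts are nested or have independent roots.

Conversely take a set of cuts, any two of which are nested or have independent roots. Add $T$ and the $S_i$ to obtain a family $\mathcal A$ of faces. It has the same property, and the $S_i$ are minimal in it. The members containing a given member have comparable roots, so they form a chain. Hence inclusion makes $\mathcal A$ a rooted tree. It remains to show that if $U\in\mathcal A$ is not one of the $S_i$, then its children $U_1,\dots,U_l$ cover it.

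Let $U^0$ be the subtree of $U$ with root $r(U)$ and leaves $r(S_i)$, $i\in I(U)$. An edge of $U$ outside $U^0$ is strictly above one of these leaves. No $r(U_j)$ is strictly above any $r(S_i)$, so each $r(U_j)$ is an edge of $U^0$. These edges are pairwise independent, and every leaf of $U^0$ is above one of them. Removing from $U^0$ everything strictly above them leaves a subtree with leaves exactly the $r(U_j)$. So the $U_j$ cover $U$, and $\mathcal A$ defines a decomposition with the given cuts.
\end{proof}

\section{Groupoids over a Commutative Monoid}

We can now state the main result. It is given for diagrams and for arbitrary commutative monoids, since Section 8 needs both.

\begin{theorem}\label{main}
Let $J$ be a small category and $M:J\to\CMon$ a functor. There are a functor $\mathcal G:J\to\SMG$ and a natural $K$--equivalence $\mathcal G\to M$. Every automorphism group in each $\mathcal G(j)$ acts on a CAT(0) cube complex with finite cube stabilizers.

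In particular every connective spectrum is the $K$--theory of a symmetric monoidal groupoid.
\end{theorem}

Two examples show the two halves of the construction.

\begin{example}
Let $P$ be a finite poset, viewed as an operad with only unary operations. It is measured by $w(c)=\{b:b\le c\}$. It is flag because pairwise comparable elements form a chain. The groupoid $G(Y_P)$ has a generating object $[a,b]$ for each $a<b$, with isomorphisms $[a,b]+[b,c]\cong[a,c]$. It is the symmetric counterpart of the monoids in McDuff's theorem, and its $K$--theory is $\Sigma^{-1}\Sigma^\infty(|P|/P)$. For the 14 faces of the boundary of a tetrahedron this is $\Sigma\Sph\oplus\Sph^{\oplus13}$. Collapsing the colours has added unwanted spheres in degree zero.
\end{example}

\begin{example}
Take the empty operad, and adjoin one generator $t$ with a path $t+t\simeq t$. The result is the groupoid of Thompson's group $V$ together with a unit, and the cube complex is Farley's. Its $K$--theory is the cofibre of the identity of $\Sph$, so it vanishes, in agreement with \cite{SW}. Elementary extensions can thus remove spheres in degree zero.
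\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
Call a $J$--diagram of sets {\it free} if it is a coproduct of diagrams $J(j,-)$.

{\it Approximating the delooping.} By (D2) and the rectification of diagrams \cite[1.3.4.25]{HA}, the diagram $BM:J\to\Op$ is presented by a strict diagram $Z$ of presheaves of sets on $\Omega$. We may take $Z$ objectwise fibrant and built by attaching cells
$$J(j,-)\times\partial\Omega[T]\subset J(j,-)\times\Omega[T].$$
Each $Z(j)$ is then normal. Put $O=O_Z$ and $C=C_Z$. By Propositions \ref{subdivide} and \ref{flag}, $O$ is a diagram of flag operads with a natural map $\alpha:O\to BM$ such that $K(\alpha)$ is an equivalence.

Attaching a cell adds to the diagram $Z(-)(S)$ a disjoint copy of $J(j,-)\times\bigl(\Omega[T](S)\setminus\partial\Omega[T](S)\bigr)$. By (\ref{colours}), $C$ is therefore free, say $C=\coprod_\nu J(j_\nu,-)$. Each space $BM(j_\nu)^\simeq$ is connected, so the restriction of $\alpha$ to $C$ is naturally homotopic to the constant map. Choosing a homotopy makes $\alpha$ a natural enrichment. By Proposition~\ref{deloop} it is classified by a natural map
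$$\phi:G(Y_O)\to M,$$
and $K(\phi)\circ\delta$ is an equivalence.

{\it The error term.} It follows that $KG(Y_O)\simeq\Sigma^{-1}K(O)\oplus E$ as diagrams, where $E$ is the fibre of $K(\phi)$. By the cofibre sequence, $E\simeq\Sph[C]$. Hence the inclusion of $E$ is classified by elements $n_\nu\in\pi_0KG(Y_O)(j_\nu)$, each in the kernel of $K(\phi)$.

Fix $\nu$ and work at $j_\nu$. Write $n_\nu=x-y$, where $x$ and $y$ are sums of generators. Then $\phi(x)+m=\phi(y)+m$ for some $m\in\pi_0M$. By (D2), $m$ is represented up to units by a unary corolla $(T,z)$ in $Z$. The cover of $T$ by its leaf is a generator $g$ of $Y_O$ which $\rho$ sends to $z$. So $\phi(g)$ differs from $m$ by a unit. Replacing $x$ and $y$ with $x+g+g$ and $y+g+g$, we obtain
$$n_\nu=x_\nu-y_\nu,\qquad\phi(x_\nu)=\phi(y_\nu)\ \text{ in }\pi_0M(j_\nu),$$
where $x_\nu$ and $y_\nu$ are sums of at least two generators.

{\it Removing the error term.} For each $\nu$, attach to $Y_O$ the product of $J(j_\nu,-)$ with the inclusion of Lemma~\ref{relation}, along $x_\nu$ and $y_\nu$. Call the resulting diagram $Y$ and put $\mathcal G=G(Y)$. At each object of $J$ this is an elementary extension. By Proposition~\ref{aspherical}, $\mathcal G$ takes values in $\SMG$ and its automorphism groups act as claimed.

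The diagram $\mathcal G$ arises from $G(Y_O)$ by freely adjoining paths from $x_\nu$ to $y_\nu$. A choice of paths from $\phi(x_\nu)$ to $\phi(y_\nu)$ therefore extends $\phi$ to a natural map $\psi:\mathcal G\to M$. Moreover $K\mathcal G$ is the cofibre of $E\to KG(Y_O)$. In the sequence
$$\Sigma^{-1}K(O)\longrightarrow K\mathcal G\stackrel{K(\psi)}{\longrightarrow}KM$$
the first map is thus an equivalence. So is the composite, which is $K(\phi)\circ\delta$. Hence $K(\psi)$ is an equivalence.

For the last sentence of the theorem take $J$ to be a point and $M=\Omega^\infty X$.
\end{proof}

\section{The Homotopy Theory of Symmetric Monoidal Groupoids}

Thomason's theorem compares homotopy theories as well as objects. That part also holds for groupoids.

\begin{theorem}\label{local}
The functor $K:\SMG\to\Sp$ exhibits the $\infty$--category of connective spectra as the localization of $\SMG$ at the $K$--equivalences.
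\end{theorem}

\begin{proof}
We work in a larger universe. Since $\Omega^\infty$ is fully faithful, $\Sp$ is the localization of $\CMon$ at the $K$--equivalences. It remains to compare the localizations of $\SMG$ and $\CMon$.

Let $\mathcal B_n$ be the $\infty$--category of functors $[n]\to\CMon$ and natural $K$--equivalences. Let $\mathcal A_n$ be its full subcategory of functors with values in $\SMG$. By \cite[Theorem 3.8]{MG}, the two localizations are the $\infty$--categories associated to the simplicial spaces $|\mathcal A_\bullet|$ and $|\mathcal B_\bullet|$. So it suffices to show that each $\mathcal A_n\subset\mathcal B_n$ is a weak homotopy equivalence.

Take a map of pairs $(D^m,S^{m-1})\to(|\mathcal B_n|,|\mathcal A_n|)$, with $m\ge0$. Using Kan's functor $\mathrm{Ex}^\infty$ we may represent it on an iterated barycentric subdivision of $(\Delta^m,\partial\Delta^m)$. It is then a functor $f:P\to\mathcal B_n$ from a finite poset, carrying a subposet $P_0$ into $\mathcal A_n$.

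Apply Theorem~\ref{main} with $J=P\times[n]$. Since $K$--equivalences satisfy two--out--of--three, we obtain a functor $g:P\to\mathcal A_n$ and a natural transformation $g\to f$ in $\mathcal B_n$. Its restriction to $P_0$ lies in $\mathcal A_n$, which is full. So $f$ is homotopic, as a map of pairs, to a map into $|\mathcal A_n|$. This proves that the inclusion is a weak homotopy equivalence.
\end{proof}

These results also determine which $k$--fold loop spaces come from $k$--fold monoidal groupoids, for all but one value of $k$. For $k=1$ all do, by McDuff's theorem. In a groupoid the interchange maps are invertible, so for $k\ge3$ the structure is symmetric \cite{JS,BFSV} and only infinite loop spaces can occur. By Theorem~\ref{main} all of them do.

The braided case $k=2$ is not settled here. The delooping of a braided groupoid is only monoidal, so the trees would have to be planar and the joins of Section 5 would become arcs in a punctured plane. I expect the method to adapt, but have not proved this.

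\end{document}
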